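# The Bounce of Loop Quantum Cosmology to All Orders in a Positive Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve without perturbation theory the loop quantum dynamics of a flat Friedmann-Lemaître-Robertson-Walker model with a massless scalar field and a cosmological constant $0<\Lambda<\Lambda_c$, where $\Lambda_c$ is the critical Planckian value. A conformal map onto a rectangle makes the constraint, the inner product and the volume operator explicit at once. We obtain the exact evolution of the volume distribution for every physical state and every self-adjoint extension. The mean volume generically diverges logarithmically, and we compute both the divergent term and the finite part. For localized states the finite part is a convolution with a Jacobi elliptic function, up to an explicitly bounded remainder. This convolution resums the known first-order result and gives a necessary and sufficient condition for a symmetric bounce. We also prove that the supremum of the total energy density remains exactly the critical density for $\Lambda\le 2\Lambda_c/45$, and that this fails for some extensions when $\Lambda$ is close to $\Lambda_c$.

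**Keywords:** loop quantum cosmology; quantum bounce; cosmological constant; exact solutions

## 1. Introduction

The replacement of the big bang by a bounce is the central prediction of Loop Quantum Cosmology (LQC) [1]. Its firmest support comes from solvable LQC (sLQC), which describes a flat Friedmann-Lemaître-Robertson-Walker (FLRW) spacetime with a massless scalar field [2]. There the evolution is known analytically, and the energy density is bounded by a critical value $\rho_c$ on all physical states. Realistic models contain a field potential, and one would like to know how much of this picture survives. The first case to understand is a positive cosmological constant $\Lambda$.

For $0<\Lambda<\Lambda_c=8\pi G\rho_c$, the evolution operator has a one-parameter family of self-adjoint extensions with discrete spectra [3]. Pawłowski and Ashtekar found the eigenvalue condition using a coordinate defined by elliptic integrals, and they evolved semiclassical states numerically [4]. The analytical control of observables available in sLQC did not carry over, as discussed in [5]. Closed-form trajectories are known in the effective theory [6,7], which ignores the dependence on the quantum state.

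Martín-Benito and Neves [8] obtained that dependence to first order in $\Lambda$, with the method of [9]. They found that the bounce of Gaussian states moves to lower volumes and later values of the field, and that generic states bounce asymmetrically. They left open whether the universal bound on the density is modified. To our knowledge, theirs is the most advanced analytical result for the evolution of the volume in this model. Any improvement must face the fact that the mean volume is delicate. It is infinite at essentially all times already for $\Lambda=0$ [10] (see also [11]), and for $\Lambda>0$ the eigenstates lie outside the domain of the volume operator [12].

In this work we remove the expansion in $\Lambda$, with three main results.

1. We find the exact evolution of the volume distribution, for all states, times and extensions, Equation (14). We separate the divergence of the mean from its finite part in Equation (15).
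2. For localized states we reduce the finite part to a simple formula with a controlled error, Equation (20). The result of [8] is the first-order expansion of this formula. We also show that the lowering of the bounce found there comes from a change in the momentum of the field. At fixed momentum, the bounce volume increases.
3. We answer the question on the energy density, in the factor ordering of sLQC, Equation (31).

The main tool is to continue the elliptic coordinate of [4] into the complex plane. The resulting complex integral is familiar from the generating functions of orthogonal polynomials studied by Ismail, Valent and Yoon [13,14]. Our observation is that it turns the physical inner product into an area integral over a rectangle, on which the volume acts as a first-order differential operator.

Section 2 reviews the model, and Section 3 solves it. Section 4 treats localized states, and Section 5 analyzes their bounce. Section 6 deals with the energy density. We discuss the range of validity in Section 7 and conclude in Section 8. The appendices contain the estimates. We set the speed of light and $\hbar$ to one.

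## 2. Homogeneous and Isotropic LQC with a Cosmological Constant

We use the variables of [8]. They satisfy $\{b,v\}=2$ and $\{\phi,\pi_\phi\}=1$, and the volume is $V=2\pi G\gamma\sqrt\Delta\,|v|$. Here $\gamma$ is the Immirzi parameter and $\Delta$ is the area gap. In the sector of sLQC, states are symmetric under triad reversal and $N=|v|/2$ takes the values $2,4,6,\dots$. We define

$$
V=V_*N,\quad V_*=4\pi G\gamma\sqrt\Delta,\quad t=\sqrt{12\pi G}\,(\phi-\phi_0),\quad p=\frac{\pi_\phi}{\sqrt{12\pi G}},\quad \lambda=\frac{\Lambda}{\Lambda_c}=\frac{\gamma^2\Delta\Lambda}{3}. \tag{1}
$$

Throughout, $0<\lambda<1$, $\kappa=\sqrt{1-\lambda}$ and $\kappa'=\sqrt\lambda$. Jacobi functions have modulus $\kappa$ unless another is shown, and $K$, $K'$ are the corresponding complete elliptic integrals. We use their standard properties [15]. In particular, $\operatorname{nc}=1/\operatorname{cn}$ and $\operatorname{sd}=\operatorname{sn}/\operatorname{dn}$.

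The quantum constraint is $-\partial_t^2\psi=\Theta\psi$, where [2,4]

$$
\Theta=\kappa^2N^2-C,\qquad (C\psi)_N=\tfrac12N^2\psi_N+j_N\psi_{N+2}+j_{N-2}\psi_{N-2},\qquad j_N=\tfrac14(N+1)\sqrt{N(N+2)}. \tag{2}
$$

The operator $C$ represents $N^2\cos^2b$. Both operators are initially defined on the space $\mathcal D\subset\ell^2$ of finite sequences.

Given a self-adjoint extension $\Theta_\theta$, the physical Hilbert space is its positive spectral subspace. We write $p$ for the square root of $\Theta_\theta$ on that subspace, and set $p=0$ on the orthogonal complement. Physical states evolve with $e^{ipt}$. We always take them to be normalized.

## 3. Exact Solution of the Model

### 3.1. Representation on a Rectangle

To each $\psi\in\ell^2$ we associate an even holomorphic function on the unit disk, defined up to an additive constant:

$$
\chi(z)=\sum_N\frac{\psi_N}{\sqrt N}\,z^N,\qquad \|\psi\|^2=\frac1\pi\int_{|z|<1}|\partial_z\chi|^2\,d^2z. \tag{3}
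$$

On the circle $z=e^{ib}$, this is the positive-$v$ part of the usual wave function in the $b$ representation. Acting on monomials, one checks that $N=z\partial_z$ and that, modulo constants,

$$
\Theta=-\tfrac14\big(\sqrt Q\,\partial_z\big)^2,\qquad Q(z)=(1-z^2)^2+4\lambda z^2. \tag{4}
$$

The polynomial $Q$ has four simple zeros $\pm e^{\pm i\beta}$, where $\sin\beta=\kappa'$. Hence

$$
u(z)=\int_0^z\frac{2\,dz'}{\sqrt{Q(z')}},\qquad\text{with inverse}\qquad z=\frac{\operatorname{sn}u}{1+\operatorname{cn}u}, \tag{5}
$$

is a Schwarz-Christoffel map of the disk onto the rectangle

$$
\mathcal R=\{u=x+iy:\ |x|<K,\ |y|<K'\}.
$$

The zeros of $Q$ go to the corners $\pm w$ and $\pm\bar w$, where $w=K+iK'$.

The integral in (3) is conformally invariant, and $d\ln z/du=1/\operatorname{sd}u$. Therefore

$$
\Theta=-\partial_u^2,\qquad N=\operatorname{sd}u\;\partial_u,\qquad \langle\chi_1,\chi_2\rangle=\frac1\pi\int_{\mathcal R}\overline{\partial_u\chi_1}\;\partial_u\chi_2\,dx\,dy. \tag{6}
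$$

On the boundary we will need the factor $f=|db/du|=\frac12|Q|^{1/2}=|\operatorname{sd}u|^{-1}$. On the upper and right sides it equals

$$
f(x+iK')=\kappa\operatorname{cn}x,\qquad f(K+iy)=\kappa'\operatorname{cn}(y,\kappa'). \tag{7}
$$

### 3.2. Physical States

A state $\chi$ belongs to the domain of the adjoint of $\Theta$ when the odd function $g=\partial_u\chi$ and its second derivative are both square integrable on $\mathcal R$. The mean value inequality then gives $|g''(u)|\le\text{const}/\operatorname{dist}(u,\partial\mathcal R)$. Integrating twice along rays from the origin shows that $g$ extends continuously to the closed rectangle.

For two such functions we have $\bar g_1''g_2-\bar g_1g_2''=i\,\partial_x\partial_y(\bar g_1g_2)$. We integrate this over smaller rectangles and pass to the limit, obtaining

$$
\langle\Theta\chi_1,\chi_2\rangle-\langle\chi_1,\Theta\chi_2\rangle=-\frac{2i}{\pi}\Big[\overline{g_1(w)}\,g_2(w)-\overline{g_1(\bar w)}\,g_2(\bar w)\Big]. \tag{8}
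$$

The values $g(w)$ and $g(\bar w)$ are independent, as $g=u$ and $g=u^3$ show. The self-adjoint extensions are thus given by

$$
e^{i\theta}g(w)+e^{-i\theta}g(\bar w)=0,\qquad \theta\in[0,\pi). \tag{9}
$$

The Jacobi matrix (2) is therefore in the limit circle case, and each extension has a complete discrete set of eigenvectors [16].

An eigenvector with eigenvalue $k^2>0$ has $g\propto\sin ku$. Condition (9) then reads

$$
\sin(kK-\theta)+e^{-2kK'}\sin(kK+\theta)=0, \tag{10}
$$

which is the eigenvalue condition of [4] in our parametrization. Since $2|\sin ku|^2=\cosh2ky-\cos2kx$, the norm (6) is elementary. The normalized eigenvectors are

$$
e_k(u)=-\sqrt{\frac{\pi}{kD_k}}\,\cos ku,\qquad D_k=K\sinh 2kK'-K'\sin 2kK. \tag{11}
$$

A general physical state is $\chi=\sum_kc_ke^{ikt}e_k$, where the sum runs over the positive roots of (10) and $\sum_k|c_k|^2=1$. We encode it in a single function, holomorphic for $\operatorname{Im}s>0$:

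$$
F(s)=\frac12\sum_kc_k\,e^{kK'}\sqrt{\frac{k}{D_k}}\;e^{iks}. \tag{12}
$$

In terms of $F$, the evolution is a translation, as it is in sLQC:

$$
\partial_u\chi=i\sqrt\pi\,\Phi,\qquad \Phi(u,t)=F(t-u+iK')-F(t+u+iK'). \tag{13}
$$

### 3.3. Expectation Value of the Volume Operator

We introduce a smooth cutoff at large volume, as advocated in [17]. Let $\epsilon>0$ and $r=e^{-\epsilon/2}$. By Parseval's identity, $\langle Ne^{-\epsilon N}\rangle$ is the average of $|z\partial_z\chi|^2$ over the circle $|z|=r$. Using (5) and (13), we arrive at

$$
\boxed{\ \big\langle Ne^{-\epsilon N}\big\rangle_t=2r^2\int_0^{2\pi}\frac{\big|\Phi\big(u(re^{ib}),t\big)\big|^2}{|Q(re^{ib})|}\,db.\ } \tag{14}
$$

This holds for every physical state, every $t$, every $\theta$ and every $0<\lambda<1$. As a function of $\epsilon$ it is a Laplace transform, so it determines the whole probability distribution of the volume. For example, $\langle N^{-1}\rangle_t=\int_0^\infty\epsilon\,\langle Ne^{-\epsilon N}\rangle_t\,d\epsilon$.

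To remove the cutoff, we consider the dense set of *regular* states, defined by $\sum_kk^{3/2}|c_k|<\infty$. For them, $F$ and $F'$ are bounded and continuous on the closed upper half-plane.

By (9), $|\Phi|$ takes the same value at the four corners, which are the only singular points of the integrand in (14). We add and subtract the square of this value in the numerator. As shown in Appendix A, the result is

$$
\big\langle Ne^{-\epsilon N}\big\rangle_t=|\Phi(w,t)|^2\,\ell(\epsilon)+\mathcal V(t)+O(\sqrt\epsilon), \tag{15}
$$

uniformly in $t$. The function $\ell$ does not depend on the state:

$$
\ell(\epsilon)=2r^2\int_0^{2\pi}\frac{db}{|Q(re^{ib})|}=\frac{2}{\kappa\kappa'}\ln\frac1\epsilon+O(1). \tag{16}
$$

The finite part is

$$
\mathcal V(t)=\int_{-K}^{K}\frac{|\Phi(x+iK',t)|^2-|\Phi(w,t)|^2}{\kappa\operatorname{cn}x}\,dx+\int_{-K'}^{K'}\frac{|\Phi(K+iy,t)|^2-|\Phi(w,t)|^2}{\kappa'\operatorname{cn}(y,\kappa')}\,dy. \tag{17}
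$$

By monotone convergence, $\langle V\rangle_t$ is finite if and only if $\Phi(w,t)=0$, and in that case it equals $V_*\mathcal V(t)$.

Now, $\Phi(w,t)=-i\sum_kc_k\sqrt{k/D_k}\,\sin(kw)\,e^{ikt}$ is bounded and holomorphic for $\operatorname{Im}t>0$. It does not vanish identically, because $\sin kw\neq0$. Its real zeros therefore form a set of measure zero, and the mean volume is infinite at almost all times. This is the counterpart for $\Lambda>0$ of the result of [10]. We see next that, for the states of physical interest, the divergent term has a tiny coefficient and the trajectory is described by $\mathcal V$.

## 4. Localized States

At time $t$, Equation (17) involves $F$ only on the boundary of the rectangle

$$
\mathcal R_t=\{s:\ |\operatorname{Re}s-t|\le K,\ 0\le\operatorname{Im}s\le2K'\}.
$$

Let $J\subset(t-K,t+K)$ be a closed interval. We say that a regular state is *localized in $J$ with accuracy $\delta$* if

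$$
|F|\le\delta\quad\text{and}\quad|F'|\le\delta\qquad\text{on }\partial\mathcal R_t\setminus J. \tag{18}
$$

No assumption is made on the shape of $F$ inside $J$. We define a momentum and a probability density supported on $J$ by

$$
p_J=\int_J|F(\xi)|^2d\xi,\qquad \varrho(\xi)=\frac{|F(\xi)|^2}{p_J}\quad(\xi\in J). \tag{19}
$$

Keeping in (17) only the contribution of $F$ on $J$ gives

$$
\boxed{\ \mathcal V_J(t)=\frac{p_J}{\sqrt{1-\lambda}}\int_J\varrho(\xi)\,\operatorname{nc}(t-\xi)\,d\xi.\ } \tag{20}
$$

The remainder is bounded in Appendix A. Let $m=\max_J|F|$, and let $d_t$ be the distance from $J$ to the pair of points $t\pm K$. Then

$$
|\mathcal V(t)-\mathcal V_J(t)|\le\frac{\delta}{\kappa\kappa'}\left[2K(2m+5\delta)\ln\frac{K}{d_t}+16\,(K^2+K'^2)\,\delta\right], \tag{21}
$$

and

$$
|\langle p\rangle-p_J|\le4(K+K')\,\delta^2,\qquad |\Phi(w,t)|^2\le4\delta^2. \tag{22}
$$

The effective trajectory with momentum $p$ and bounce time $\xi$ is $N=(p/\kappa)\operatorname{nc}(t-\xi)$. Equation (20) says that the quantum trajectory is an average of these, with $\varrho$ acting as a distribution of bounce times. For $\lambda\to0$ we have $\operatorname{nc}\to\cosh$, and the formula of sLQC is recovered.

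Semiclassical states are localized with exponential accuracy. Consider the Gaussian states

$$
F(s)=\mathcal N\sum_ke^{-(k-k_o)^2/2\sigma^2}e^{ik(s-t_B)},\qquad 1\le\sigma\le k_o, \tag{23}
$$

where $k_o$ is large and $\mathcal N>0$ normalizes the state. Fix $0<d<K/2$. Appendix B shows that, for $|t-t_B|\le K-2d$,

$$
\mathcal V(t)=\frac{\langle p\rangle}{\sqrt{1-\lambda}}\,\frac{\sigma}{\sqrt\pi}\int_{-d}^{d}e^{-\sigma^2\xi^2}\operatorname{nc}(t-t_B-\xi)\,d\xi+O(k_o^n\eta), \tag{24}
$$

where $n$ is a fixed power and

$$
\eta=e^{-\sigma^2d^2/2}+e^{-k_o^2/8\sigma^2}+e^{-k_oK'}.
$$

The accuracy $\delta$ is also $O(k_o^n\eta)$. For $\sigma=\sqrt{k_o}$, for instance, all errors are exponentially small in $k_o$. At given $\langle p\rangle$, the parameter $\theta$ enters (24) only through the error. This accounts, in this range of times, for the insensitivity to the extension observed in [4].

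## 5. The Effect of the Cosmological Constant on the Bounce

### 5.1. Uniqueness and Symmetry

We now study the trajectory (20), taking $J=[\xi_1,\xi_2]$ shorter than $K$. The trajectory is defined on $(\xi_2-K,\xi_1+K)$, which contains $J$. On $(-K,K)$, the function $\operatorname{nc}\ge1$ is even and satisfies

$$
(\operatorname{nc}')^2=(\operatorname{nc}^2-1)(\lambda\operatorname{nc}^2+\kappa^2),\qquad \operatorname{nc}''=\operatorname{nc}\,\big[1+2\lambda(\operatorname{nc}^2-1)\big]. \tag{25}
$$

It follows that $\mathcal V_J''\ge\mathcal V_J>0$ and that $\mathcal V_J'(\xi_1)<0<\mathcal V_J'(\xi_2)$. There is therefore exactly one bounce. It occurs at a time $t_B\in J$, and $\mathcal V_J(t_B)>p_J/\kappa$.

To study its symmetry, set $t_B=0$. If $\varrho$ is even, so is $\mathcal V_J$. Conversely, suppose that $\mathcal V_J$ is even near zero, so that all its odd derivatives vanish there.

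By (25), $(\operatorname{nc}^j)''$ equals $\lambda j(j+1)\operatorname{nc}^{j+2}$ plus lower powers of the same parity. By induction, the derivative of order $2j+1$ of $\operatorname{nc}$ is $\operatorname{nc}'$ times a polynomial in $\operatorname{nc}^2$. Because $\lambda\ne0$, this polynomial has degree exactly $j$. Hence

$$
\int_0^{\xi_2-\xi_1}\big[\varrho(\xi)-\varrho(-\xi)\big]\operatorname{nc}'(\xi)\operatorname{nc}^{2j}(\xi)\,d\xi=0,\qquad j=0,1,2,\dots
$$

The function $\operatorname{nc}^2$ is strictly increasing on this interval, so polynomials in it are dense among continuous functions. We conclude that $\varrho$ is even.

Thus, *for $\Lambda>0$ the trajectory (20) is symmetric about its bounce if and only if $\varrho$ is symmetric*. For $\Lambda=0$ the polynomials above are constant, and every state bounces symmetrically. This characterizes the asymmetry detected in [8].

There is also a sufficient condition that involves no approximation. The functions $e_k$ have real Taylor coefficients in $z$. If all the numbers $c_ke^{ikt_B}$ are real, then $\psi_N(t_B+s)=\overline{\psi_N(t_B-s)}$, and the entire volume distribution is symmetric about $t_B$.

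The Gaussian states (23) have this property. Using $\operatorname{nc}\xi=1+\xi^2/2+(1+4\lambda)\xi^4/24+O(\xi^6)$ in (24), we find their bounce volume $V_B=V_*\mathcal V(t_B)$:

$$
V_B=\frac{V_*\langle p\rangle}{\sqrt{1-\lambda}}\left[1+\frac1{4\sigma^2}+\frac{1+4\lambda}{32\sigma^4}+O(\sigma^{-6})\right]+O(k_o^n\eta). \tag{26}
$$

At fixed momentum and width, a positive cosmological constant raises the bounce volume.

### 5.2. Resummation of the Perturbative Result

In [8] the state is specified at $t=0$ in terms of the coordinate of the free model, $\zeta=\ln\tan(b/2)$, which is $\sqrt{12\pi G}\,x$ in the notation of that work. On the upper side of $\mathcal R$ we have $\cos b=\kappa\operatorname{sn}x$, and at $t=0$ we have $\xi=-x$. Therefore

$$
\tanh\zeta=\kappa\operatorname{sn}\xi,\qquad \frac{d\zeta}{d\xi}=R(\zeta)\equiv\sqrt{1-\lambda\cosh^2\zeta}.
$$

Since $F$ represents a derivative of the wave function, the profile in the coordinate $\zeta$ is $F_0=F/R$. Equation (20) becomes $\mathcal V_J=\int|F_0(\zeta)|^2E(\zeta,t)\,d\zeta$, with $E=(R/\kappa)\operatorname{nc}(\xi-t)$. We have $\operatorname{dn}\xi=1/\cosh\zeta$ and $\kappa\operatorname{cn}\xi=R/\cosh\zeta$, so the addition theorem for $\operatorname{cn}$ gives

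$$
E(\zeta,t)=\frac{R(\zeta)\cosh\zeta\,\big(1-\tanh^2\!\zeta\,\operatorname{sn}^2t\big)}{R(\zeta)\operatorname{cn}t+\tanh\zeta\,\operatorname{sn}t\operatorname{dn}t}. \tag{27}
$$

To expand in $\lambda$, note that $E=\cosh\zeta_t/\partial_\zeta\zeta_t$, where $\zeta_t$ solves $\partial_t\zeta_t=-R(\zeta_t)$ with initial value $\zeta$. Define $I=\int_0^t\cosh^2(\zeta-s)\,ds$. Then $\zeta_t=\zeta-t+\lambda I/2+O(\lambda^2)$, and

$$
E=\cosh(\zeta-t)+\frac\lambda2\Big[I\sinh(\zeta-t)-\cosh(\zeta-t)\,\partial_\zeta I\Big]+O(\lambda^2). \tag{28}
$$

This is exactly the kernel from which the mean volume is computed in [8], where the expansion parameter is $\tilde W=\lambda/16$. Equation (27) is its completion to all orders.

In the limit of a profile concentrated at a point $\zeta_o$, the free model bounces at $t=\zeta_o$, with some volume $V_B^F$. For the same initial profile, Equation (27) gives

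$$
t_B=\int_0^{\zeta_o}\frac{d\zeta}{\sqrt{1-\lambda\cosh^2\zeta}},\qquad \frac{V_B}{V_B^F}=\sqrt{\frac{1-\lambda\cosh^2\zeta_o}{1-\lambda}}. \tag{29}
$$

The states of [8] have $\zeta_o=\ln|k_o|$ with $|k_o|\gg1$. To first order, (29) then reduces to $t_B\simeq\zeta_o+\tilde W(4\ln|k_o|+k_o^2)$ and $V_B\simeq V_B^F(1-2\tilde Wk_o^2)$. These are the two displacements reported there.

This also reconciles their decrease of $V_B$ with the increase in (26). The free model assigns to the profile the momentum $\int|F_0|^2d\zeta$, whereas $p_J=\int|F_0|^2R\,d\zeta$. Turning on $\Lambda$ at fixed initial profile thus lowers the momentum by the factor $R(\zeta_o)$. This factor is the only source of the decrease.

## 6. Bound on the Energy Density

We now return to arbitrary physical states. Classically, the total energy density is $\rho=\rho_c(\lambda+p^2/N^2)$. In sLQC the ratio $p/N$ is represented by $N^{-1/2}pN^{-1/2}$ [2]. We use the companion ordering, which has the same nonzero spectrum and preserves the physical Hilbert space:

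$$
\hat A=p^{1/2}N^{-1}p^{1/2},\qquad \hat\rho=\rho_c\big(\lambda+\hat A^2\big),\qquad \|\hat A\|=\big\|p^{1/2}N^{-1/2}\big\|^2=\sup_{\psi\in\mathcal D}\frac{\langle\psi,p\psi\rangle}{\langle\psi,N\psi\rangle}. \tag{30}
$$

The supremum of $\langle\hat\rho\rangle$ over all states and times is $\rho_{\sup}=\rho_c(\lambda+\|\hat A\|^2)$. We will show that

$$
\boxed{\ \begin{aligned}
&\rho_c\le\rho_{\sup}\le\tfrac54\rho_c&&\text{for all }0<\lambda<1\text{ and all }\theta,\\
&\rho_{\sup}=\rho_c&&\text{for }0<\lambda\le\tfrac2{45}\text{ and all }\theta,\\
&\rho_{\sup}>\rho_c&&\text{for }\lambda\text{ close to }1\text{ and suitable }\theta.
\end{aligned}\ } \tag{31}
$$

For the density operators studied in [12], the essential spectrum is $[0,\rho_c]$, which leaves room for eigenvalues above $\rho_c$. The inequality $\Theta\le\kappa^2N^2$, valid on $\mathcal D$, does not settle the question either. The reason is that $p^2$ is the positive part of $\Theta_\theta$, and taking positive parts does not preserve operator inequalities.

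We use the Heinz inequality [18] in the following form. Let $S$ and $T\ge0$ be self-adjoint operators defined on $\mathcal D$, and let $\mathcal D$ be a core for $T$. If $\|S\psi\|\le\|T\psi\|$ on $\mathcal D$, then $\langle\psi,|S|\psi\rangle\le\langle\psi,T\psi\rangle$ on $\mathcal D$. All operator inequalities below are understood on $\mathcal D$.

**Upper bounds.** We split $\Theta=X-Y$, with

$$
X=\kappa^2N^2-(1-\mu)C+c,\qquad Y=\mu C+c. \tag{32}
$$

We consider two choices: $(\mu,c)=(1,1)$ for any $\lambda$, and $(\mu,c)=(1/9,2/9)$ for $\lambda\le2/45$. Appendix C shows that, in both cases, $XY+YX\ge0$ and $X+Y$ is positive and essentially self-adjoint.

The first property means that $\|\Theta\psi\|\le\|(X+Y)\psi\|$. The Heinz inequality then gives $|\Theta_\theta|\le X+Y$ for every extension. Consequently

$$
\|p\psi\|^2=\tfrac12\big\langle\psi,(|\Theta_\theta|+\Theta)\psi\big\rangle\le\langle\psi,X\psi\rangle. \tag{33}
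$$

For the first choice, $X=\kappa^2N^2+1$. A second use of the Heinz inequality, together with $N\ge2$, yields

$$
p\le\sqrt{\kappa^2N^2+1}\le\sqrt{\kappa^2+\tfrac14}\;N. \tag{34}
$$

Hence $\rho_{\sup}\le5\rho_c/4$.

For the second choice, $X=\kappa^2N^2-\frac89\big(C-\frac14\big)$. Let $L$ be the tridiagonal matrix that solves $NL+LN=C-\frac14$. Appendix C shows that $0\le L\le N/2$. The matrix $B=\kappa N-\frac{8}{9\kappa}L$ then satisfies

$$
0\le B\le\kappa N,\qquad B^2=X+\frac{64}{81\kappa^2}L^2\ge X. \tag{35}
$$

Its entries grow linearly, so it is essentially self-adjoint by Carleman's criterion [16]. Equations (33) and (35) give $\|p\psi\|\le\|B\psi\|$, and therefore $p\le B\le\kappa N$. Hence $\|\hat A\|\le\kappa$ and $\rho_{\sup}\le\rho_c$.

**Lower bound.** Take $\psi_N=(-1)^{N/2}$ for $N_0\le N\le N_0+\sqrt{N_0}$, and $\psi_N=0$ otherwise. The components of $C\psi$ are $O(N_0^2)$ at the two ends of this range and $O(1)$ inside it. Thus $\|(\Theta/N_0^2-\kappa^2)\psi\|/\|\psi\|\to0$ as $N_0\to\infty$, and the spectral measure of $p/N_0$ in this state concentrates at $\kappa$. By (30), $\|\hat A\|\ge\kappa$ for all $\lambda$ and $\theta$. This completes the first two lines of (31).

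**Failure near the critical value.** Choose $\theta$ so that $k=1/4$ solves (10), which is possible for any $\lambda$. Since $u=2z+O(z^3)$, the coefficient of $z^2$ in $e_k$ is $2k^2\sqrt{\pi/(kD_k)}$. By (3), $\langle N^{-1}\rangle$ is the sum of the squared moduli of the nonconstant Taylor coefficients. Therefore

$$
\|\hat A\|\ge k\,\langle e_k,N^{-1}e_k\rangle\ge\frac{4\pi k^4}{D_k}.
$$

As $\kappa\to0$ we have $K\to\pi/2$ and $K'=\ln(4/\kappa)+o(1)$, so $D_{1/4}\sim\pi/(2\sqrt\kappa)$. The right-hand side is then asymptotic to $\sqrt\kappa/32$, which exceeds $\kappa$ for small $\kappa$. This proves the last line of (31).

The second line of (31) also bounds the volume, with no cutoff and no assumption on the state. Applying $\hat A\le\kappa$ to $p^{-1/2}\chi$, we find for $\lambda\le2/45$ that

$$
\big\langle V^{-1}\big\rangle_t^{-1}\ \ge\ \frac{V_*}{\sqrt{1-\lambda}}\,\big\langle p^{-1}\big\rangle^{-1} \tag{36}
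$$

for every physical state and at all times. Since $\|\hat A\|=\kappa$, the constant is optimal.

## 7. Regime of Validity of the Results

Our results concern the sLQC constraint (2) on the lattice $v\in4\mathbb Z$. Within that model, Equations (14), (31) and (36) hold for all states, and (15) holds for all regular states.

The statements of Section 5 about $\mathcal V_J$ describe the true finite part up to the error (21). By (22), the cutoff-dependent term in (15) is at most $4\delta^2\ell(\epsilon)$. The regulated volume of a localized state therefore has a long plateau as the cutoff is removed, since that term reaches order one only when $\ln(1/\epsilon)$ is at least of order $\kappa\kappa'/\delta^2$.

Equation (20) applies until the packet approaches $|t-t_B|=K$, where the effective trajectory reaches infinite volume. Equation (14) remains valid through that transition and in all later cycles.

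The exact solution also delimits perturbation theory. For small $\lambda$ one has $K\simeq\ln(4/\sqrt\lambda)$, which is about $5.8$ for the value $\tilde W=10^{-5}$ used in [8]. A truncated expansion cannot be trusted beyond this distance from the bounce, which is much shorter than the range estimated there. Moreover, the expansion of (29) in $\lambda$ has radius of convergence $1/\cosh^2\zeta_o$.

Finally, the number $2/45$ comes from our proof, and we do not claim that it is optimal. We have not located the value of $\Lambda$ at which the bound $\rho_c$ first fails.

## 8. Conclusions/Discussion

We have shown that the flat FLRW model with a massless scalar field remains solvable in LQC when a positive cosmological constant is added. On the rectangle (5), the evolution is a translation and the inner product is local. This gives the evolution of the volume distribution for arbitrary states, with no expansion in $\Lambda$.

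For localized states, the hyperbolic cosine of sLQC is replaced by the elliptic function $\operatorname{nc}$, averaged over a distribution of bounce times. The resulting trajectory has a single bounce, which is symmetric exactly when that distribution is. The first-order results of [8] follow by expansion.

The critical density remains the exact supremum of the total density (30) for $\Lambda\le2\Lambda_c/45$, whatever the state and the extension. Near $\Lambda_c$ it can be exceeded, although never by more than a factor $5/4$.

The density bound is an operator inequality at fixed $\phi$. It therefore also applies to the instantaneous Hamiltonian of a field with a potential, at any instant at which $0<W(\phi)\le2\rho_c/45$. For the evolution itself, the present solution could replace the free model as the starting point of the scheme of [9]. Only the variation of the potential would then have to be treated as small.

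## Appendix A. Calculations of the Volume

**Removal of the cutoff.** At each zero of $Q$ we have $|Q'|=8\kappa\kappa'$. At a small angular distance $s$ from it, $|Q(re^{ib})|$ behaves as $8\kappa\kappa'\sqrt{s^2+\epsilon^2/4}$. Integrating over $s$ and adding the four zeros gives (16).

Let $h(z)=\big(|\Phi(u(z),t)|^2-|\Phi(w,t)|^2\big)/|Q(z)|$, and let $a$ be the distance from $z$ to the nearest zero of $Q$. For a regular state, $\Phi$ and $\partial_u\Phi$ are bounded uniformly in $t$. Also $|du/dz|=O(a^{-1/2})$. Hence $h=O(a^{-1/2})$ and $|\nabla h|=O(a^{-3/2})$.

We use the first bound within an angle $\epsilon$ of the zeros, and the second elsewhere. This gives

$$
\int_0^{2\pi}|h(re^{ib})-h(e^{ib})|\,db=O(\sqrt\epsilon).
$$

On the unit circle, $2\,db/|Q|=|du|/(2f)$. Opposite sides of $\mathcal R$ contribute equally, because $\Phi$ is odd. With (7), we obtain (15) and (17).

**Proof of (21).** The function $\operatorname{sn}$ is concave on $[0,K]$. Hence $\operatorname{cn}(K-a)=\kappa'\operatorname{sd}a\ge\kappa'a/K$ for $0\le a\le K$, and likewise for the complementary modulus. At a distance $a$ from the nearest corner along a side, we thus have $f\ge\kappa\kappa'a/K$ on the upper side and $f\ge\kappa\kappa'a/K'$ on the right side.

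For $|x|\le K-d_t$, the numerator of the first integral in (17) differs from $p_J\varrho(t-x)$ by at most $2m\delta+5\delta^2$. The integral of $1/f$ over this range is at most $(2K/\kappa\kappa')\ln(K/d_t)$. This gives the first term of (21).

On the rest of the two sides, $|\Phi|\le2\delta$ and $|\partial_u\Phi|\le2\delta$. The numerators are then at most $8\delta^2a$ in absolute value. Integrating over lengths of at most $2K$ and $2K'$ gives the second term.

**Proof of (22).** The bound on $\Phi(w,t)$ follows directly from (13) and (18). For the momentum, write $\Phi=F_--F_+$, with $F_\pm=F(t\pm u+iK')$. By (6),

$$
\langle p\rangle=\operatorname{Re}\int_{\mathcal R}\bar\Phi\,(-i\partial_t\Phi)\,dx\,dy.
$$

The diagonal terms are total derivatives, since $\operatorname{Re}(-i\bar FF')=-\frac12\partial_{\operatorname{Im}s}|F|^2$. The cross terms add up to $\operatorname{Re}[i\partial_x(\bar F_-F_+)]$. Therefore

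$$
\langle p\rangle=\int_{-K}^{K}\Big(|F(t+x)|^2-|F(t+x+2iK')|^2\Big)dx-\operatorname{Im}\int_{-K'}^{K'}\big[\bar F_-F_+\big]_{x=-K}^{x=K}\,dy.
$$

By (18), this differs from $p_J$ by at most $4(K+K')\delta^2$.

## Appendix B. Gaussian States

Set $t_B=0$, $J=[-d,d]$ and $s=x+iy$. For $|t|\le K-2d$ we only need the region $|x|\le2K-2d$, $0\le y\le2K'$. We write $\lesssim$ for an inequality that holds up to a fixed power of $k_o$ and a constant depending on $\lambda$ and $d$.

The second term of (10) is exponentially small, together with its derivative. The large roots are therefore in one-to-one correspondence with the points $q_l=(l\pi+\theta)/K$, and differ from them by $O(e^{-2q_lK'})$, as noted in [4]. In particular, some root lies within a bounded distance of $k_o$. Since $|c_k|\le1$ for that root, $\mathcal N\lesssim1$.

The terms of (23) with $k<k_o/2$ contribute $\lesssim e^{-k_o^2/8\sigma^2}$. The others contribute $\lesssim e^{-k_oy/2}$. Hence $|F|\lesssim\eta$ for $y\ge y_1\equiv\min(2K',k_o/\sigma^2)$.

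For $y\le y_1$, we drop the terms with $k<k_o/2$ and replace the remaining roots by the $q_l$. The error is $\lesssim\eta$. We then extend the sum to all $l\in\mathbb Z$. With $j=k_o-q_l$, each added term is bounded by $e^{-j^2/2\sigma^2}$ if $q_l\ge0$. If $q_l<0$ it is bounded by $e^{-j^2/4\sigma^2}$, because

$$
|q_l|\,y\le\frac{k_o(j-k_o)}{\sigma^2}\le\frac{j^2}{4\sigma^2}.
$$

The added terms thus also total $\lesssim\eta$. Poisson summation now gives, up to an error $\lesssim\eta$,

$$
F(s)\simeq\mathcal NK\sigma\sqrt{\frac2\pi}\sum_{l\in\mathbb Z}e^{-2il\theta}\exp\Big[ik_o(s+2lK)-\tfrac12\sigma^2(s+2lK)^2\Big].
$$

For $y\le k_o/\sigma^2$, each exponential has modulus at most $e^{-\sigma^2(x+2lK)^2/2}$. The terms with $l\ne0$ therefore total $\lesssim\eta$. So does the term $l=0$ when $|x|\ge d$, which covers the vertical sides of $\mathcal R_t$ and its base outside $J$. Differentiation in $s$ only adds powers of $k_o$ to all these estimates.

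Thus (18) holds with $\delta\lesssim\eta$. On $J$, $|F|^2$ is a multiple of $e^{-\sigma^2\xi^2}$ up to an error $\lesssim\eta$. Equations (20)–(22) then give (24).

## Appendix C. Matrix Inequalities

**Algebraic identities.** We use the $\mathfrak{su}(1,1)$ structure of the model (see, e.g., [19]). On sequences indexed by all integers $N\ge1$, define

$$
K_+|N\rangle=\sqrt{N(N+1)}\,|N+1\rangle,\qquad K_1=\tfrac12(K_++K_+^\dagger),\qquad K_2=\tfrac1{2i}(K_+-K_+^\dagger).
$$

Then $K_1^2+K_2^2=N^2$, and $C$ is the restriction of $K_1^2$ to even $N$. In particular, $0\le C\le N^2$. Comparing matrix elements gives

$$
\tfrac12(N^2C+CN^2)=NCN+2C-N^2,\qquad K_1N^2K_1=NCN+C+N^2.
$$

Since $K_1^2\le N^2$, the second identity implies

$$
C^2\le NCN+C+N^2. \tag{C1}
$$

The first identity gives, for $\Gamma=\frac12(XY+YX)$,

$$
\Gamma=\mu\kappa^2(NCN+2C-N^2)-\mu(1-\mu)C^2+c\kappa^2N^2+c(2\mu-1)C+c^2. \tag{C2}
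$$

**A positivity test.** We use the Schur test. A real symmetric tridiagonal matrix $T$ is nonnegative if there are weights $\varphi_N>0$ such that

$$
\tau_N\equiv T_{NN}-|T_{N,N+2}|\frac{\varphi_{N+2}}{\varphi_N}-|T_{N,N-2}|\frac{\varphi_{N-2}}{\varphi_N}\ge0\quad\text{for all }N,
$$

where the last term is absent for $N=2$. This follows from

$$
2|\psi_N\psi_{N+2}|\le\frac{\varphi_{N+2}}{\varphi_N}|\psi_N|^2+\frac{\varphi_N}{\varphi_{N+2}}|\psi_{N+2}|^2.
$$

**Positivity of $\Gamma$.** For $\mu=c=1$, Equation (C2) reduces to $\Gamma=\kappa^2(NCN+2C)+C+1\ge0$.

For $\mu=1/9$ and $c=2/9$, Equations (C1) and (C2) give

$$
81\,\Gamma\ge T\equiv\nu\,(NCN+N^2)-\alpha C+4,\qquad \nu=1-9\lambda,\qquad\alpha=4+18\lambda.
$$

The off-diagonal entries are $T_{N,N+2}=j_N[\nu N(N+2)-\alpha]$. They are all nonnegative when $8\nu\ge\alpha$, that is, when $\lambda\le2/45$. We choose $\varphi_N=N^{-3/2}$, so that

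$$
j_N\frac{\varphi_{N+2}}{\varphi_N}=\frac{N^2(N+1)}{4(N+2)},\qquad j_{N-2}\frac{\varphi_{N-2}}{\varphi_N}=\frac{N^2(N-1)}{4(N-2)}.
$$

We then find

$$
\tau_2=6\nu-\tfrac54\alpha+4=5-\tfrac{153}{2}\lambda,\qquad \tau_N=\nu N^2+4+\frac{\alpha N^2}{N^2-4}\quad(N\ge4).
$$

All of these are positive for $\lambda\le2/45$. Hence $\Gamma\ge0$.

**Properties of $X+Y$.** In both cases $\mu\ge\lambda$, so $X\ge(\mu-\lambda)N^2+c>0$. Also $Y>0$.

The diagonal part of $X+Y$ is $(\kappa^2+\mu-\frac12)N^2+2c$. Since $j_N/N^2\to1/4$, the off-diagonal part has relative bound at most $|\mu-\frac12|$ with respect to $N^2$. In both cases this is smaller than $\kappa^2+\mu-\frac12$. By the Kato-Rellich theorem, $X+Y$ is essentially self-adjoint on $\mathcal D$.

**Properties of $L$.** Its entries are

$$
L_{NN}=\frac N4-\frac1{8N},\qquad L_{N,N+2}=\frac18\sqrt{N(N+2)}.
$$

For $0\le s\le1$ we have $\sqrt{1+s}+\sqrt{1-s}\le2-s^2/4$. With $s=2/N$, this shows that the off-diagonal entries in each row add up to at most $L_{NN}$. The test with $\varphi_N=1$ then gives both $L\ge0$ and $N/2-L\ge0$.
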